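# The Newton kernel expansion for every nonsingular cyclide, with its exact domain and rate of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bi, Cohl and Volkmer expanded the fundamental solution of Laplace's equation on $\mathbb R^3$ in flat-ring harmonics. We prove such an expansion for the confocal family of every nonsingular cyclide in every dimension $d\ge3$. This includes the two remaining cyclidic systems of $\mathbb R^3$. We show that the ordering condition on the two points is necessary for absolute convergence. We also determine the error after $N$ terms up to constant factors and show that no sum of $N$ products has a better exponential rate.

## 1. Known results and what is new

Bi, Cohl and Volkmer [BCV1, Theorem 5.6] proved that
$$
\frac1{|\mathbf r-\mathbf r^*|}=\frac12\sum_{m\in\mathbb Z}\sum_{n\ge0}\Big(\mathrm{Gc}_m^n(\mathbf r)\mathrm{Hc}_{-m}^n(\mathbf r^*)+\mathrm{Gs}_m^{n+1}(\mathbf r)\mathrm{Hs}_{-m}^{n+1}(\mathbf r^*)\Big)\tag{1}
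$$
when the flat-ring coordinates of $\mathbf r,\mathbf r^*\in\mathbb R^3$ satisfy $\mathsf t<\mathsf t^*$.

Flat-ring coordinates are one of the six cyclidic systems of $\mathbb R^3$ ([B], [M, Table 17]). The toroidal expansion is classical. Cohl and Volkmer [CV] treated 5-cyclide coordinates. After (1), expansions were found for the second ("peanut") family of flat-ring coordinates [BCV2] and for bi-cyclide coordinates [ACV].

The other two systems, flat-disk and 3-cyclide coordinates, are listed as open in [CV, §1], and I know of no later treatment. In arbitrary dimension, Volkmer [V] proved the expansion for confocal ellipsoids, where the internal harmonics are polynomials. The convergence estimates in [BCV1] and [ACV] are upper bounds without matching lower bounds.

To my knowledge the following results are new.

1. **Theorem 1** gives the expansion for all nonsingular cyclides in all dimensions $d\ge3$. It contains (1) and settles the flat-disk and 3-cyclide cases.
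2. **Theorem 2** shows that absolute convergence fails at every pair of points, off the two focal sets, that violates the ordering condition.
3. **Theorem 3** gives the exact order of the truncation error and proves optimality.

Theorems 2 and 3 are new already for (1). Singular cyclides, such as general quadrics, are not treated. Neither is conditional convergence when both points lie on the same coordinate surface.

The coordinates and their separability go back to Darboux and Bôcher [B]. We derive the formulas we need. Writing external harmonics as single-layer potentials is a classical idea, used in [V, CV, BCV1]. In place of estimates for individual special functions, we use a commuting family of elliptic operators on the cyclide. For such Stäckel operators in other settings see [DKN, KM].

## 2. Statement of results

### Coordinates

Let $d\ge3$, and identify $\mathbb R^d\cup\{\infty\}$ with $\mathbb S^d$ by stereographic projection. A *nonsingular cyclide* is a nonempty transversal intersection of $\mathbb S^d$ with a quadric in $\mathbb R^{d+1}$.

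Fix $n\ge1$ and split $x\in\mathbb S^d$ into blocks $x_j\in\mathbb R^{d_j}$, with $d_j\ge1$ and $j\in J$, in one of two ways. In the table, $\rho_j=\Omega^2|x_j|^2$.

| | Type I | Type II |
|---|---|---|
| $J$ | $\{0,\dots,n\}$ | $\{1,\dots,n\}$ |
| $x$ | $(x_0,\dots,x_n)$ | $(x_1,\dots,x_n,u)$, $u\in\mathbb R$ |
| parameters | $a_0<\dots<a_n$ | $a_0<\dots<a_n=a_0+\pi$ |
| $[s]$ | $s$ | $\sin s$ |
| $\Omega$ | $1$ | $(1+u^2)^{-1/2}$ |
| $q(s,x)$ | $\sum_j\rho_j/(s-a_j)$ | $\sum_j\rho_j\cot(s-a_j)+2u\Omega^2$ |
| $\mathcal T$ | real polynomials of degree $\le n-2$ | real forms of degree $n-2$ in $\cos s,\sin s$ |

Sums and products over $j$ run over $J$. In type II, the block attached to the endpoint $a_0$ is the $n$-th block. In both types $\dim\mathcal T=n-1$. Put
$$
I_i=(a_{i-1},a_i),\qquad P(s)=\prod_j[s-a_j],\qquad p(s)=\prod_j\big|[s-a_j]\big|^{d_j/2}.
$$

Call $x$ *generic* if all $x_j\neq0$. Then $q(\cdot,x)$ has exactly one zero $s_i$ in each $I_i$. The coordinates of $x$ are $s_1,\dots,s_n$ and $\omega=(x_j/|x_j|)_j$. Section 3 shows that the $s_i$ extend continuously to $\mathbb S^d$, and that every nonsingular cyclide is Möbius equivalent to a level set of some $s_i$.

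Let $g=\Omega^2g_{\mathbb S^d}$, let $L$ be its conformal Laplacian, and let $\mathcal G$ be the kernel of $L^{-1}$. In any Möbius chart $\mathbf r$, write $g=\varpi^2|d\mathbf r|^2$, and put $\kappa=(d-2)/2$. By conformal covariance, $Lf=0$ if and only if $\varpi^\kappa f$ is harmonic, and
$$
\frac{|\mathbf r-\mathbf r^*|^{2-d}}{(d-2)|\mathbb S^{d-1}|}=\varpi(\mathbf r)^\kappa\varpi(\mathbf r^*)^\kappa\,\mathcal G(x,x^*).\tag{2}
$$
So it suffices to expand $\mathcal G$.

Fix any $\iota\in\{1,\dots,n\}$ and write $\tau=s_\iota$ and $I=I_\iota=(a,b)$. The *focal sets* are $\{\tau=a\}$ and $\{\tau=b\}$. Fix $t_0\in I$ and let $\Sigma=\{\tau=t_0\}$. Varying $\tau$ alone identifies $M=\{a<\tau<b\}$ with $I\times\Sigma$. We write $x=(t,y)$ and $g=h^2dt^2+g_t$.

On $\Sigma$ we use the measure
$$
d\sigma=2^{2-n}\prod_j|P'(a_j)|^{(1-d_j)/2}\prod_{\substack{i<l\\ i,l\ne\iota}}\big|[s_i-s_l]\big|\;\prod_{l\ne\iota}\frac{p(s_l)\,ds_l}{|P(s_l)|}\;d\omega .\tag{3}
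$$
Here $d\omega$ is the product of the surface measures, with counting measure on $\mathbb S^0$.

### Harmonics

Fix an orthonormal basis of $L^2(d\omega)$ consisting of products $Z$ of spherical harmonics. Let $m=(m_j)$ be the degrees of $Z$, with $m_j\in\{0,1\}$ if $d_j=1$. Put $\mu_j=m_j(m_j+d_j-2)$. The separated equation is
$$
\frac1p(pE')'=\Big(w_m+\frac TP\Big)E,\qquad T\in\mathcal T,\tag{4}
$$
where
$$
w_m(s)=\begin{cases}\dfrac1{P(s)}\Big(-\dfrac{d(d-2)}{16}s^{n-1}+\displaystyle\sum_j\frac{\mu_jP'(a_j)}{4(s-a_j)}\Big)&\text{in type I},\\[3mm]
\dfrac{d^2-4}{16}+\displaystyle\sum_j\frac{\mu_j}{4\sin^2(s-a_j)}&\text{in type II}.\end{cases}
$$
The exponents at $a_j$ are $m_j/2$ and $(2-d_j-m_j)/2$. A solution on an adjacent interval is *regular at* $a_j$ if it is $|s-a_j|^{m_j/2}$ times a function analytic at $a_j$. These solutions form a one-dimensional space.

A *mode* is a pair $\alpha=(Z,T)$ such that, for each $l\ne\iota$, equation (4) has a nonzero real solution $E_l$ on $I_l$ that is regular at both ends. Put
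$$
Y_\alpha=Z(\omega)\prod_{l\ne\iota}E_l(s_l),\qquad \Lambda_\alpha=w_m+T/P,
$$
with $Y_\alpha$ normalized in $L^2(\sigma)$.

Let $E_\alpha$ and $F_\alpha$ be positive solutions of (4) on $I$, regular at $a$ and $b$ respectively, with
$$
p\,(E_\alpha'F_\alpha-E_\alpha F_\alpha')=1.\tag{5}
$$
Lemma 5 shows that they exist. The internal and external harmonics are
$$
G_\alpha(t,y)=E_\alpha(t)Y_\alpha(y),\qquad H_\alpha(t,y)=F_\alpha(t)Y_\alpha(y).
$$

**Theorem 1 (expansion).** The $Y_\alpha$ are smooth and form an orthonormal basis of $L^2(\Sigma,\sigma)$. The functions $G_\alpha$ and $H_\alpha$ extend to solutions of $Lf=0$ on $\{\tau<b\}$ and $\{\tau>a\}$ respectively. For $\tau(x)<\tau(x^*)$,
$$
\mathcal G(x,x^*)=\sum_\alpha G_\alpha(x)\overline{H_\alpha(x^*)},\tag{6}
$$
with absolute and locally uniform convergence.

**Theorem 2 (exact domain).** For $x,x^*\in M$, the series (6) converges absolutely if and only if $\tau(x)<\tau(x^*)$. If $\tau(x)>\tau(x^*)$, its terms are unbounded.

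For the last theorem fix $a<t<t^*<b$. On $T^*\Sigma$, with its symplectic volume, define
$$
\beta(y,\eta)=\int_t^{t^*}h(s,y)\,|\eta|_{g_s}\,ds,\qquad v=\frac{\operatorname{vol}\{\beta\le1\}}{(2\pi)^{d-1}},\qquad R_N=\Big(\frac Nv\Big)^{1/(d-1)} .
$$
Number the modes so that $\gamma_\alpha=E_\alpha(t)F_\alpha(t^*)$ is nonincreasing. Let $\mathcal G_N$ be the sum of the first $N$ terms of (6). The symbol $\asymp$ means that the ratio lies between two positive constants independent of $N$, or of the mode.

**Theorem 3 (exact rate and optimality).** Regard $\mathcal G$ as a kernel on $\{\tau=t\}\times\{\tau=t^*\}$.

1. Its singular values on $L^2(\sigma)$ are the numbers $\gamma_N$, and $\gamma_N\asymp R_N^{-1}e^{-R_N}$.
2. $\sup|\mathcal G-\mathcal G_N|\asymp R_N^{\,d-3}e^{-R_N}$.
3. Among all sums of $N$ products $f(x)f^*(x^*)$, the sum $\mathcal G_N$ has the least error in $L^2(\sigma\otimes\sigma)$. This error is $\asymp R_N^{(d-4)/2}e^{-R_N}$.

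By part 3, no sum of $N$ products improves on the factor $e^{-R_N}$ in the uniform norm either.

## 3. Geometry and separation

**Lemma 1.** Every nonsingular cyclide is Möbius equivalent to $\{q(t,\cdot)=0\}$ for a system of type I or II and some $t\in\bigcup_iI_i$.

*Proof.* Write the cyclide as $\langle QX,X\rangle=0$ on the null cone of $\mathbb R^{d+1,1}$, with $Q$ self-adjoint. A null eigenvector of $Q$ would be a singular point, so there is none.

By the normal forms of self-adjoint operators on Lorentz space [O, pp. 261–262], two cases remain. Either $Q$ is diagonal in an orthonormal basis, or it is diagonal on a spacelike subspace of codimension two and has nonreal eigenvalues on the orthogonal complement. We may rescale $Q$ and subtract multiples of the identity.

In the first case, make the timelike eigenvalue zero. The equation becomes $\sum c_j|x_j|^2=0$, with distinct nonzero $c_j$ of both signs. Take $a_j=-1/c_j$ and $t=0$.

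In the second case, make the nonreal eigenvalues $\pm\mathrm i$. The equation becomes $\sum c_j|x_j|^2+2u=0$, with distinct $c_j$. Take $a_j\in(0,\pi)$ with $\cot a_j=-c_j$, and $t=0$. In both cases, reorder the blocks so that the $a_j$ increase. ∎

Let $\mathcal O=\prod_jO(d_j)$. In type II put $\psi=\sum_{i=1}^n(a_i-s_i)\in[0,\pi]$.

**Lemma 2.** The $s_i$ extend to a homeomorphism $\mathbb S^d/\mathcal O\to\prod_i\bar I_i$, and
$$
q(s,x)=\frac{\prod_i[s-s_i]}{P(s)},\qquad \rho_j=\frac{\prod_i[a_j-s_i]}{P'(a_j)},\qquad u=\tan\Big(\frac\pi4-\frac\psi2\Big)\ \text{ (type II)}.\tag{7}
$$
At generic points, with $g_j$ the metric of $\mathbb S^{d_j-1}$,
$$
g=\sum_ih_i^2\,ds_i^2+\sum_j\rho_jg_j,\qquad h_i^2=-\frac{q'(s_i)}4=-\frac{\prod_{l\ne i}[s_i-s_l]}{4P(s_i)} .\tag{8}
$$

*Proof.* For generic $x$, the function $q$ decreases from $+\infty$ to $-\infty$ on each $I_i$. Hence $Pq=C\prod_i[s-s_i]$ with $C$ real. In type I, $C=\sum\rho_j=1$. In type II, letting $\operatorname{Im}s\to+\infty$ gives
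$$
\frac{2u-\mathrm i(1-u^2)}{1+u^2}=Ce^{-\mathrm i\psi}.
$$
Since $0<\psi<\pi$, this gives $C=1$ and the formula for $u$. Taking residues gives $\rho_j$.

Conversely, take any point of the closed box. The residues $\rho_j$ in (7) are nonnegative. By partial fractions their sum is $1$ in type I and $\sin\psi$ in type II. So (7) defines a continuous map from the box to $\mathbb S^d/\mathcal O$. It is onto, because its image is compact and dense. It is injective, because the zeros of $Pq$, together with $\psi$ in type II, determine the $s_i$.

For the metric, pull back the Lorentz form by $X=\Omega\cdot(x,1)$. This gives
$$
g=\sum_j\Big(\frac{d\rho_j^2}{4\rho_j}+\rho_jg_j\Big),
$$
with the extra term $\frac14(\sum_j\rho_j)\,d\psi^2$ in type II. By (7),
$$
4g_{il}=c_{il}\sum_j\frac{\rho_j}{[s_i-a_j][s_l-a_j]},
$$
where $c_{il}=1$ in type I and $c_{il}=\cos(s_i-s_l)$ in type II. For $i\ne l$ the sum is $(q(s_l)-q(s_i))/[s_i-s_l]=0$. For $i=l$ it is $-q'(s_i)$. ∎

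By (7), $\{q(t,\cdot)=0\}=\{\tau=t\}$ for $t\in I$. From (3), (7) and (8), with $h=h_\iota$,
$$
dV_g=h^2\,p(t)\,dt\,d\sigma .\tag{9}
$$
The analogous factorization holds for every index $i$.

**Lemma 3.** We have $L=-\Delta_g+V$, with $V>0$ on $M$. At generic points,
$$
L\big(Z\,\varphi(s_1,\dots,s_n)\big)=Z\sum_ih_i^{-2}\mathcal D_i\varphi,\qquad \mathcal D_i=-\frac1{p(s_i)}\partial_i\,p(s_i)\,\partial_i+w_m(s_i).\tag{10}
$$

*Proof.* In type I, $V=d(d-2)/4$. In type II, conformal covariance gives
$$
V=\Omega^{-\kappa-2}\big(-(1-u^2)\partial_u^2+d\cdot u\,\partial_u+\kappa(\kappa+1)\big)\Omega^\kappa=\frac{d^2-4}4\cdot\frac{1-u^2}{1+u^2}=\frac{d^2-4}4\sin\psi .
$$
This is positive on $M$. By (8) and (9), it remains to prove
$$
\sum_ih_i^{-2}w_m(s_i)=V+\sum_j\mu_j/\rho_j .
$$

The function $4w_m/q$ has residue $-h_i^{-2}w_m(s_i)$ at $s_i$ and residue $\mu_j/\rho_j$ at $a_j$. In type I it behaves like $-V/s$ at infinity, so its residues sum to $-V$. In type II it is $\pi$-periodic and tends to $\frac{d^2-4}4e^{\pm\mathrm i\psi}$ as $\operatorname{Im}s\to\pm\infty$. So its residues in a period strip also sum to $-V$. ∎

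**Smooth product structure.** On $M$, the number $\tau$ is a simple zero of $q$. So $\tau$ and $h^2=-q'(\tau)/4>0$ are smooth there, and $|\nabla\tau|=1/h$ by continuity from generic points.

The map $\tau:M\to I$ is proper. Hence the flow of $h^2\nabla\tau$ gives a smooth $\mathcal O$-equivariant identification $M=I\times\Sigma$, where $\Sigma$ is a closed manifold, possibly disconnected. At generic points this vector field is $\partial/\partial s_\iota$. By (9), $\sigma$ is a smooth positive density.

**Behaviour at endpoints.** By (7), the point $x=(t,y)$ satisfies
$$
\Omega(x)x_j=\Big(\frac{[t-a_j]}{[t_0-a_j]}\Big)^{1/2}\Omega(y)y_j,
$$
and $\psi(x)=\psi(y)+t_0-t$ in type II. The same formulas apply when another coordinate of a generic point is varied. Let $a_j$ be an endpoint of $I_i$ and put $\xi=|s_i-a_j|^{1/2}$. We use two facts.

**(E1)** When $s_i$ alone varies, $x$ is a smooth function of $\xi$. It extends smoothly across $\xi=0$, and $\xi\mapsto-\xi$ corresponds to $x_j\mapsto-x_j$. For $i=\iota$ it is jointly smooth in $(\xi,y)$.

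**(E2)** If $f_1,f_2$ are smooth in $\xi$ near $0$ and have the same parity, then $p\,(f_1'f_2-f_1f_2')\to0$ as $s_i\to a_j$. Here primes denote derivatives in $s_i$.

Fact (E1) is read off from the formulas above. For (E2), the Wronskian with respect to $\xi$ is odd, so the expression is $O(\xi^{d_j})$. Note that a regular solution is smooth in $\xi$ with parity $(-1)^{m_j}$.

## 4. The surface harmonics

For $t\in I$ define an operator $A(t)$ on $L^2(\Sigma,\sigma)$ by
$$
\langle A(t)f,f\rangle=\int_\Sigma h^2\big(|df|_{g_t}^2+V|f|^2\big)\,d\sigma.\tag{11}
$$
It is a strictly positive, self-adjoint, elliptic operator with smooth real coefficients, and it commutes with $\mathcal O$. By (9),
$$
h^2L=-p^{-1}\partial_t\,p\,\partial_t+A(t).\tag{12}
$$

**Lemma 4.** The $Y_\alpha$ are smooth and form an orthonormal basis of $L^2(\sigma)$. Moreover $A(t)Y_\alpha=\Lambda_\alpha(t)Y_\alpha$ for all $t\in I$.

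*Proof.* In this proof the indices $i,l$ are different from $\iota$.

*Step 1: commutation.* Put
$$
\mathcal K_l=-P(s_l)\mathcal D_l,\qquad \ell_l(t)=\prod_{i\ne l}\frac{[t-s_i]}{[s_l-s_i]}.
$$
The $\ell_l$ form the Lagrange basis of $\mathcal T$ for the nodes $s_l$. By (8), $h^2/h_l^2=-\ell_l(t)P(s_l)/P(t)$. So on functions $Z\varphi$, at generic points, (10) and (12) give
$$
A(t)=w_m(t)+P(t)^{-1}\sum_l\ell_l(t)\mathcal K_l.\tag{13}
$$

Fix a basis $(e_\nu)$ of $\mathcal T$, and write $\sum_l\ell_l(t)\mathcal K_l=\sum_\nu e_\nu(t)\mathcal C_\nu$ with operators $\mathcal C_\nu$ independent of $t$. Then $\mathcal K_l=\sum_\nu e_\nu(s_l)\mathcal C_\nu$. For $i\ne l$, the operator $\mathcal K_l$ commutes with $\mathcal K_i$ and with functions of $s_i$. Therefore
$$
0=\mathcal K_l\mathcal K_i-\mathcal K_i\mathcal K_l=\sum_{\nu,\nu'}e_\nu(s_l)e_{\nu'}(s_i)\,(\mathcal C_\nu\mathcal C_{\nu'}-\mathcal C_{\nu'}\mathcal C_\nu).
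$$
The last sum also vanishes for $i=l$, by antisymmetry. The matrix $(e_\nu(s_l))$ is invertible, so the $\mathcal C_\nu$ commute. By continuity, the $A(t)$ commute on smooth functions of the form $Z\varphi$ on all of $\Sigma$.

*Step 2: a joint eigenbasis.* The spaces of products of spherical harmonics of degrees $m$ are pairwise inequivalent irreducible representations of $\mathcal O$. So the orthogonal projection onto the functions $Z\varphi$ is an average over $\mathcal O$ against a matrix coefficient. It therefore preserves each eigenspace of $A(t_0)$.

These eigenspaces are finite-dimensional and consist of smooth functions. Split them according to $Z$, and diagonalize the commuting Hermitian operators $A(t)$ on each piece. We obtain an orthonormal basis of smooth functions $Y=Z\varphi$ with $A(t)Y=\Lambda(t)Y$ and $\Lambda$ real.

*Step 3: each such $Y$ comes from a mode.* Evaluate (13) at a generic point where $Y\neq0$. This shows that $T=P(\Lambda-w_m)$ belongs to $\mathcal T$. Comparing coefficients of $\ell_l$ in (13) gives $\mathcal K_l\varphi=T(s_l)\varphi$. This is equation (4) in the variable $s_l$.

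Fix the other coordinates and let $s_l$ tend to an endpoint $a_j$. By (E1), $\varphi$ is smooth in $\xi$ with parity $(-1)^{m_j}$. If $d_j\ge2$, every nonregular solution is unbounded. If $d_j=1$, the two Frobenius solutions have opposite parities in $\xi$. In both cases $\varphi$ is regular at $a_j$.

Regular solutions are unique up to a factor, so $\varphi$ is a product of them. Hence $(Z,T)$ is a mode, and $Y$ is a multiple of its function $Y_\alpha$.

*Step 4: there are no other modes.* It suffices to show that distinct modes give orthogonal functions. This is clear if their $Z$ differ. For modes $(Z,T)$ and $(Z,\tilde T)$ with $T\ne\tilde T$, equation (4) and (E2) give
$$
\int_{I_l}(T-\tilde T)\,E_l\tilde E_l\,\frac p{|P|}\,ds=0\qquad\text{for every }l.
$$
So the matrix $\big(\int_{I_l}e_\nu E_l\tilde E_l\,p/|P|\,ds\big)_{l,\nu}$ is singular. By Vandermonde's formula, $\det(e_\nu(s_l))$ is a nonzero constant times $\prod_{i<l}|[s_i-s_l]|$ on the box. By (3), the determinant of the singular matrix is therefore a nonzero multiple of the inner product of the two functions. ∎

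Put $\lambda_\alpha=\Lambda_\alpha(t_0)^{1/2}>0$. By standard elliptic theory, $\#\{\alpha:\lambda_\alpha\le\lambda\}$ grows polynomially in $\lambda$, and $\|Y_\alpha\|_\infty$ is polynomially bounded in $\lambda_\alpha$. Hence
$$
\sum_\alpha\big(1+\|Y_\alpha\|_\infty^2\big)e^{-c\lambda_\alpha}<\infty\qquad\text{for every }c>0.\tag{14}
$$

The number $\Lambda_\alpha(t)$ is the form (11) evaluated at $Y_\alpha$, and $Y_\alpha$ does not depend on $t$. So $\Lambda_\alpha>0$ on $I$. Comparing the coefficients of (11) and their $t$-derivatives with those at $t_0$ gives
$$
\Lambda_\alpha\asymp\lambda_\alpha^2,\qquad |\Lambda_\alpha'|+|\Lambda_\alpha''|\le C\lambda_\alpha^2\tag{15}
$$
on compact subsets of $I$, uniformly over all modes.

## 5. The radial functions

**Lemma 5.** Positive solutions $E_\alpha,F_\alpha$ satisfying (5) exist, and $E_\alpha'>0>F_\alpha'$. Uniformly for $t,t^*$ in a compact subset of $I$, in either order,
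$$
E_\alpha(t)F_\alpha(t^*)=\frac{1+O(1/\lambda_\alpha)}{2\big(p(t)p(t^*)\big)^{1/2}\big(\Lambda_\alpha(t)\Lambda_\alpha(t^*)\big)^{1/4}}\exp\Big(-\int_t^{t^*}\sqrt{\Lambda_\alpha(s)}\,ds\Big).\tag{16}
$$

*Proof.* Drop the index $\alpha$. Take the solution $E$ regular at $a$ to be positive near $a$. If its exponent is positive, then $E'>0$ near $a$. If its exponent is zero, then $pE'\to0$ at $a$. Since $(pE')'=p\Lambda E$ and $\Lambda>0$, we get $E>0$ and $E'>0$ on $I$.

Likewise $F>0$ and $F'<0$. So the constant $p(E'F-EF')$ is positive and can be normalized to $1$.

Formula (16) is the Liouville–Green approximation, and we verify its uniformity for large $\lambda$. All estimates are on compact subintervals of $I$, shrunk slightly at each step. The function $z=E'/E>0$ satisfies
$$
z'+z^2+(p'/p)z=\Lambda .
$$
By (15), $z'\le\frac12(C^2\lambda^2-z^2)$. Comparison with $C\lambda\coth(C\lambda(s-t_1)/2)$, where $t_1$ is the left end of the subinterval, gives $z=O(\lambda)$.

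By (15), the function
$$
z_0=\sqrt\Lambda-\frac{\Lambda'}{4\Lambda}-\frac{p'}{2p}
$$
satisfies the same Riccati equation up to an error $O(1)$. Thus $\delta=z-z_0$ satisfies
$$
\delta'+(z+z_0+p'/p)\,\delta=O(1).
$$
The coefficient of $\delta$ is at least $c\lambda$. Integrating gives $\delta=O(\lambda e^{-c'\lambda})+O(1/\lambda)=O(1/\lambda)$.

The same argument from the right gives $-F'/F=\sqrt\Lambda+O(1)$. By (5),
$$
E(t)F(t^*)=\frac{\exp\big(-\int_t^{t^*}z\,ds\big)}{p(t^*)\,(z-F'/F)(t^*)},
$$
and (16) follows. ∎

## 6. Proof of Theorem 1

The first assertion is part of Lemma 4. Fix $\alpha$ and $c\in I$, and put
$$
\Theta(t)=E_\alpha(\min(t,c))\,F_\alpha(\max(t,c)),\qquad U(t,y)=\Theta(t)Y_\alpha(y).
$$
The function $U$ is bounded and is defined almost everywhere on $\mathbb S^d$.

For $\phi\in C^\infty(\mathbb S^d)$ let $f(t)=\int_\Sigma\phi(t,y)Y_\alpha(y)\,d\sigma$. By (9), (12) and Lemma 4,
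$$
\int U\,L\phi\,dV_g=\int_a^b\Theta\,\big(-(pf')'+p\Lambda_\alpha f\big)\,dt .
$$
Integrate by parts on $(a,c)$ and on $(c,b)$. At an endpoint $a_j$ of $I$, fact (E1) shows that $f$ is smooth in $\xi$ with parity $(-1)^{m_j}$. The same is true of $\Theta$. So by (E2) there are no boundary terms at $a$ or $b$. By (5), the terms at $c$ add up to $f(c)$. Thus
$$
\int U\,L\phi\,dV_g=\int_\Sigma\phi(c,y)Y_\alpha(y)\,d\sigma .
$$
Taking $\phi=L^{-1}\chi$ with $\chi$ an arbitrary smooth function, we obtain
$$
U(x)=\int_\Sigma\mathcal G\big(x,(c,y)\big)Y_\alpha(y)\,d\sigma(y)\tag{17}
$$
almost everywhere. The right side is a smooth solution of $Lf=0$ off $\{\tau=c\}$. Since $c$ is arbitrary, this gives the extensions of $G_\alpha$ and $H_\alpha$.

Now let $a<t<t^*<b$. Since $E_\alpha$ increases and $F_\alpha$ decreases, on $\{\tau\le t\}\times\{\tau\ge t^*\}$ we have
$$
|G_\alpha(x)H_\alpha(x^*)|\le E_\alpha(t)F_\alpha(t^*)\|Y_\alpha\|_\infty^2 .
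$$
The right side is summable by (14), (15) and (16). So the series (6) converges absolutely and locally uniformly.

For $\tau(x)<t^*$, formula (17) with $c=t^*$ says that $G_\alpha(x)F_\alpha(t^*)$ is the coefficient of $\overline{Y_\alpha}$ in $\mathcal G(x,(t^*,\cdot))$. Completeness gives (6) for $x^*\in M$. The case $\tau(x^*)=b$ follows by continuity. ∎

**Corollary.** For $c\in I$, the Dirichlet Green function of $L$ on $\{\tau<c\}$ is
$$
\mathcal G(x,x^*)-\sum_\alpha\frac{F_\alpha(c)}{E_\alpha(c)}\,G_\alpha(x)\overline{G_\alpha(x^*)} .
$$

*Proof.* Fix $x^*$ with $\tau(x^*)<c$. By the bound above, the sum converges uniformly on $\{\tau\le c\}$, so it solves $Lf=0$ inside. By (6), it equals $\mathcal G(\cdot,x^*)$ on the boundary. ∎

## 7. Proof of Theorem 2

The difficulty is that the products $Y_\alpha(y)Y_\alpha(y^*)$ might be very small at special pairs of points. The next lemma rules this out. It uses two standard facts about a closed connected Riemannian manifold of dimension $D$ and two points at distance $\varrho$.

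* **Heat kernel lower bound.** By comparison with a hyperbolic space [CY], the heat kernel at the two points is at least $c\,\varepsilon^{-D/2}e^{-\varrho^2/4\varepsilon}$ for $0<\varepsilon\le1$. By the maximum principle, this persists when a bounded potential is added.
* **Finite propagation speed.** If $A$ is $-\Delta$ plus a smooth real potential, the kernel of $\sin(r\sqrt A)/\sqrt A$ is supported at distances at most $|r|$. See [CGT] for its use in kernel estimates.

**Lemma 6.** For all $y,y^*\in\Sigma$,
$$
\sum_\alpha\frac{|Y_\alpha(y)Y_\alpha(y^*)|}{\lambda_\alpha}=\infty .
$$

*Proof.* Changing the sign of a one-dimensional block $x_j$ does not change $|Y_\alpha|$. By Lemma 2, the points of $\Sigma$ at which all these blocks are nonnegative form a connected set. So we may assume that $y$ and $y^*$ lie in the same component.

Let $\varrho\ge0$ be their distance in the metric $\hat g=h^{-2}g_{t_0}$. Conjugation by a smooth positive function turns $A(t_0)$ into $-\Delta_{\hat g}$ plus a smooth potential. Hence, for $0<\varepsilon\le 1$,
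$$
k_\varepsilon:=\sum_\alpha e^{-\varepsilon\lambda_\alpha^2}Y_\alpha(y)\overline{Y_\alpha(y^*)}\ \ge\ c\,\varepsilon^{-(d-1)/2}e^{-\varrho^2/4\varepsilon}.\tag{18}
$$

Suppose the sum in the lemma is finite. Then
$$
W(r)=\sum_\alpha Y_\alpha(y)\overline{Y_\alpha(y^*)}\,\frac{\sin r\lambda_\alpha}{\lambda_\alpha}
$$
is bounded and continuous. By finite propagation speed, its integral against any test function supported in $(-\varrho,\varrho)$ is zero. So $W$ vanishes on that interval. The identity
$$
e^{-\varepsilon\lambda^2}=\frac1{\sqrt{\pi\varepsilon}}\int_0^\infty\frac r{2\varepsilon}\,e^{-r^2/4\varepsilon}\,\frac{\sin r\lambda}\lambda\,dr
$$
then gives $k_\varepsilon\le\|W\|_\infty(\pi\varepsilon)^{-1/2}e^{-\varrho^2/4\varepsilon}$. Since $d\ge3$, this contradicts (18) as $\varepsilon\to0$. ∎

Now let $x=(t,y)$ and $x^*=(t^*,y^*)$. The case $t<t^*$ is Theorem 1.

If $t=t^*$, then $E_\alpha(t)F_\alpha(t)\asymp1/\lambda_\alpha$ by (15) and (16). So Lemma 6 excludes absolute convergence.

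If $t>t^*$, then $E_\alpha(t)F_\alpha(t^*)\ge c\lambda_\alpha^{-1}e^{c\lambda_\alpha}$ for some $c>0$. Bounded terms in (6) would give
$$
|Y_\alpha(y)Y_\alpha(y^*)|/\lambda_\alpha\le Ce^{-c\lambda_\alpha}.
$$
This is summable by (14), which contradicts Lemma 6. ∎

## 8. Proof of Theorem 3

We use two theorems about a closed manifold of dimension $D$ with a smooth positive density.

* **Seeley [S].** The square root of a strictly positive self-adjoint elliptic differential operator of order two is a classical pseudodifferential operator of order one. Its principal symbol is the square root of the original one. The construction depends smoothly on parameters.
* **Hörmander [H].** Let $B$ be a positive self-adjoint elliptic classical pseudodifferential operator of order one. Let $\beta$ be its principal symbol, $S_\alpha$ its eigenvalues and $Y_\alpha$ its orthonormal eigenfunctions. Then, uniformly in $y$,
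$$
\sum_{S_\alpha\le R}|Y_\alpha(y)|^2=c(y)R^D+O(R^{D-1}),\tag{19}
$$
where $c$ is continuous and has integral $(2\pi)^{-D}\operatorname{vol}\{\beta\le1\}$.

Take $D=d-1$ and
$$
B=\int_t^{t^*}A(s)^{1/2}\,ds .
$$
By (11) and Seeley's theorem, $B$ satisfies Hörmander's hypotheses, with the symbol $\beta$ of Section 2. By Lemma 4, its eigenfunctions are the $Y_\alpha$. Its eigenvalues are exactly the exponents in (16):
$$
S_\alpha=\int_t^{t^*}\sqrt{\Lambda_\alpha(s)}\,ds\asymp\lambda_\alpha .
$$
In particular $\gamma_\alpha\asymp S_\alpha^{-1}e^{-S_\alpha}$.

**Part 1.** By (6), the kernel is $\sum_\alpha\gamma_\alpha Y_\alpha(y)\overline{Y_\alpha(y^*)}$ with $\gamma_\alpha>0$. This is a singular value decomposition.

Integrating (19) gives $\#\{\alpha:S_\alpha\le R\}=vR^{d-1}+O(R^{d-2})$. So the $N$-th smallest $S_\alpha$ is $R_N+O(1)$. Since $S^{-1}e^{-S}$ is decreasing, the $N$-th largest $\gamma_\alpha$ is $\asymp R_N^{-1}e^{-R_N}$. It follows that $S_N=R_N+O(1)$ in our numbering as well.

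**Part 2.** For the upper bound, (19) and the Cauchy–Schwarz inequality give
$$
\sum_{R<S_\alpha\le R+1}|Y_\alpha(y)Y_\alpha(y^*)|\le CR^{d-2}\qquad(R\ge1).
$$
Every omitted mode has $S_\alpha\ge R_N-C$. Therefore
$$
|\mathcal G-\mathcal G_N|\le C\sum_{i\ge0}(R_N+i)^{d-3}e^{-R_N-i}\le C'R_N^{d-3}e^{-R_N}.
$$
For the lower bound, put $y^*=y$ and integrate over $\Sigma$. By part 1,
$$
\sigma(\Sigma)\,\sup|\mathcal G-\mathcal G_N|\ \ge\ \sum_{\nu>N}\gamma_\nu\asymp\int_{R_N}^\infty R^{d-3}e^{-R}\,dR\asymp R_N^{d-3}e^{-R_N}.
$$

**Part 3.** By the Schmidt–Eckart–Young theorem, a truncated singular value decomposition is a best approximation of rank $N$ in the Hilbert–Schmidt norm. Its squared error is
$$
\sum_{\nu>N}\gamma_\nu^2\asymp\int_{R_N}^\infty R^{d-4}e^{-2R}\,dR\asymp R_N^{d-4}e^{-2R_N}.\qquad∎
$$

## 9. Dimension three

For $d=3$, apart from families of spheres, the possible block sizes give the six cyclidic systems.

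| Type | Block sizes | System |
|---|---|---|
| I | $(2,2)$ | toroidal |
| I | $(1,1,2)$ | flat-ring |
| I | $(1,2,1)$ | bi-cyclide |
| I | $(1,1,1,1)$ | 5-cyclide |
| II | $(1,2)$ | flat-disk |
| II | $(1,1,1)$ | 3-cyclide |

### Flat rings

Let $\mathsf s,\mathsf t,\phi$ be the coordinates of [BCV1], with modulus $k$. Take $\iota=2$ and
$$
(x_0,x_1,x_2)=\frac{\big(1-|\mathbf r|^2,\;2r_3,\;2(r_1,r_2)\big)}{1+|\mathbf r|^2},\qquad (a_0,a_1,a_2)=(-1/k'^2,\,-1,\,0).
$$
Then $s_1=-\operatorname{dn}^{-2}(\mathsf s,k)$ and $s_2=-\operatorname{dn}^{-2}(\mathrm i\mathsf t,k)$. The factor $\varpi^{1/2}$ is a constant times $(r_1^2+r_2^2)^{-1/4}|s_1s_2|^{1/4}$, so the functions $|s|^{1/4}E(s)$ are Lamé functions.

Regularity at $a_0$ and $a_1$ means being even or odd about $K$ and $0$ respectively, which selects $\mathrm{Ec}$ and $\mathrm{Es}$. Regularity at $a_2$ selects $\mathrm{Fc}$ and $\mathrm{Fs}$. So (2) and (6) give (1).

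The symbol $\beta$ is unchanged by conformal changes of metric and by reparametrization of $t$. By [BCV1, §2.2], the Euclidean metric is conformal to
$$
d\mathsf s^2+d\mathsf t^2+\mathsf M^{-1}d\phi^2,\qquad \mathsf M(\mathsf s,\mathsf t)=k^2\big(\operatorname{sn}^2(\mathsf s,k)+\operatorname{sc}^2(\mathsf t,k')\big).
$$
Computing $v$ in polar coordinates on each cotangent plane, Theorems 2 and 3 give the following sharp form of [BCV1, Theorem 5.6].

**Corollary.** Let $\mathsf t,\mathsf t^*\in(0,K')$. The series (1) converges absolutely if and only if $\mathsf t<\mathsf t^*$, and its terms are unbounded if $\mathsf t>\mathsf t^*$. For $\mathsf t<\mathsf t^*$, order the terms as in Theorem 3. Then the maximal error on the two flat rings after $N$ terms is $\asymp e^{-\sqrt{N/v}}$, where
$$
v=\frac4\pi\int_0^K\!\int_0^{\pi/2}\Big(\int_{\mathsf t}^{\mathsf t^*}\sqrt{\cos^2\vartheta+\mathsf M(\mathsf s,\zeta)\sin^2\vartheta}\;d\zeta\Big)^{-2}d\vartheta\,d\mathsf s .
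$$
No sequence of sums of $N$ products achieves this rate with a smaller $v$.

### Flat-disk and 3-cyclide coordinates

Split $\mathbf r$ into blocks $\mathbf r_j$ of sizes $(1,2)$ or $(1,1,1)$. Put $x_j=2\mathbf r_j/(1+|\mathbf r|^2)$ and $u=(1-|\mathbf r|^2)/(1+|\mathbf r|^2)$. The coordinate surfaces are
$$
|\mathbf r|^4-2\sum_j|\mathbf r_j|^2\cot(s-a_j)=1,
$$
and $\varpi^2=2/(1+|\mathbf r|^4)$. Equation (4) becomes
$$
E''+\frac12\sum_jd_j\cot(s-a_j)\,E'=\Big(\frac5{16}+\sum_j\frac{\mu_j}{4\sin^2(s-a_j)}+\frac{T(s)}{\prod_j\sin(s-a_j)}\Big)E .
$$
Here $T$ is a constant in the flat-disk case, and $T=T_1\cos s+T_2\sin s$ in the 3-cyclide case. For each family of coordinate surfaces and $\tau(\mathbf r)<\tau(\mathbf r^*)$, Theorem 1 gives
$$
\frac1{|\mathbf r-\mathbf r^*|}=\frac{4\sqrt2\,\pi}{(1+|\mathbf r|^4)^{1/4}(1+|\mathbf r^*|^4)^{1/4}}\sum_\alpha G_\alpha(\mathbf r)\overline{H_\alpha(\mathbf r^*)} .
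$$
These are the flat-disk and 3-cyclide expansions left open in [CV].
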